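\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}

\title{On the size of Betti tables of multiparameter persistent homology modules of noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

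\begin{document}
\maketitle

\begin{abstract}
The Betti tables of a multiparameter persistent homology module record the grades of its generators and syzygies. For a complex of bounded degree with $m$ vertices, filtered by $n$ functions, they are supported on a set of up to $m^n$ least upper bounds of entrance grades, and their size is linear in $m$ when $n\le 2$.

In this paper, we study their size when $n\ge 3$ and the functions are noisy. For every such complex in $\R^3$ and every signal perturbed by independent noise, we prove that the expected size is at most $m^{(n-1)/2}$ up to logarithmic factors. In particular, it is nearly linear for three parameters. For independent values on the triangular lattice we find the exact exponent: the size is linear for $n\le 3$ and is $m^{3(n-1)/8+o(1)}$ for $n\ge 4$. In the latter case, the support concentrates on the hypersurface where the sublevel sets are critical for percolation. Examples show that the general bound needs both the noise and the embedding.
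\end{abstract}

\section{Introduction}
\label{sec:intro}

Data often come with several measurements at each point, like the channels of a color image or the fields of a volumetric scan. \emph{Multiparameter persistent homology} \cite{CZ} filters the underlying cell complex by all $n$ measurements at once, and organizes the homology of the sublevel sets into an $n$-graded module over a polynomial ring. Such modules admit no barcode. Among the main invariants used in its place are the \emph{Betti tables} $\xi_i^q$, which count, grade by grade, the generators of a minimal free resolution of the $q$th homology module.

Whether these invariants can be used in practice depends first of all on their \emph{size} $\|\xi\|$, the sum of all their entries. For $n\le 2$ the kernel of a map of free modules is free, so the size is at most linear in the number of cells, and efficient algorithms are available \cite{LW,LMS,DLM}. For $n\ge 3$ this argument fails, which is one of the recognized obstacles to computation \cite{Three}. Guidolin and Landi \cite{GL} proved that, for every $n$, the Betti tables are supported on least upper bounds of entrance grades of cells, and that one may keep only the critical cells of a discrete gradient vector field. For a complex with $m$ vertices and random values, this leaves of the order of $m^n$ candidate grades (Remark \ref{rmk:gap}). Our goal is to find out how many of them are actually occupied, and where these lie.

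We work with complexes of bounded degree, filtered by a function with values in $\R^n$ on the vertices. In the spirit of smoothed analysis \cite{ST}, the function is an arbitrary signal plus independent noise, for instance Gaussian. Theorem \ref{thm:main} and Corollary \ref{coro:gauss} state that, for $n\ge3$, a fixed noise level, and every complex embedded in $\R^3$,
\[
\E\|\xi\| \le m^{(n-1)/2}(\log m)^{O(1)} .
\]
For homology in degree zero no embedding is needed. Thus the minimal free resolutions associated with a noisy three-channel image or volume have nearly linear expected rank, in all homology degrees and over every field.

We next show that three is the largest number of parameters with this property. In Theorem \ref{thm:lattice} we take independent uniform values on a torus cut from the triangular lattice, and prove that
\[
\E\|\xi\| =
\begin{cases}
\Theta(m) & \text{if } n\le 3,\\
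m^{3(n-1)/8+o(1)} & \text{if } n\ge 4.
\end{cases}
\]
For $n\ge4$ the same order holds with probability tending to one, and all but a vanishing fraction of the support lies near the hypersurface $u_1\cdots u_n=1/2$, where the sublevel sets undergo their percolation transition. The exponent has a simple meaning. Near this hypersurface, two large components have about $m^{3/8}$ common neighbors. Any $n$ of these can produce an $n$th syzygy, and the critical region has width about $m^{-3/8}$.

The link with percolation comes from the description of the Koszul complex as an iterated mapping cone, which is also the main tool of \cite{GL}. In Section \ref{sec:koszul} we use it to show that a vertex can take part in a syzygy only if it is \emph{pivotal}, meaning that it decides whether two given points are connected. In Section \ref{sec:pivotal} we prove that, in any hypergraph, the suitably weighted number of pivotal vertices is very unlikely to be much larger than $\sqrt m$. In Section \ref{sec:noise} we deduce that each parameter after the third costs about a factor $\sqrt m$, and we treat the first three by an amortization argument. Section \ref{sec:lattice} concerns the triangular lattice. Section \ref{sec:examples} shows that the assumptions are needed: without noise, a graph with three parameters can have Betti tables of size $m^{1.26}$, and without the embedding, a noisy $2$-complex can have Betti tables of expected size at least a constant times $m^{n-1}$.

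Earlier probabilistic work on multiparameter persistence concerns limit theorems for persistent Betti numbers \cite{BH,HK} and decomposability into intervals \cite{AKS}. For one parameter, average complexity is studied in \cite{GHK} and relations with percolation in \cite{BS}. We know of no earlier estimate of the size of random Betti tables for $n\ge3$. Our probabilistic tools have classical origins. Lemma \ref{lem:closed} adapts the fluctuation argument of Aizenman, Kesten and Newman \cite{AKN,GGR}. Section \ref{sec:lattice} relies on the theorems of Kesten \cite{Kes} and of Smirnov and Werner \cite{SW}, and it uses systems of nested annuli of the kind found in \cite{GPS}.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The standard basis of $\R^n$ is $e_1,\dots,e_n$, and we set $e_\alpha=\sum_{j\in\alpha}e_j$ and $\one=e_{[n]}$. The coordinatewise order is $\preceq$. For a set $A$, we abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$. Homology has coefficients in an arbitrary field $\F$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $n$, on the degree bound $\Delta$ introduced below, and on the small numbers $\varepsilon,\eta$ where these occur.

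\subsection{Multifiltrations and Betti tables}

Let $X$ be a finite simplicial or cubical complex with vertex set $V$, where $m=|V|\ge3$. We assume that each vertex lies in at most $\Delta$ cells. Then each cell has at most $\Delta$ vertices. For $A\subseteq V$, let $X[A]$ be the subcomplex of the cells with all their vertices in $A$. A function $f=(f_1,\dots,f_n)\colon V\to\R^n$ defines the one-critical multifiltration
\[
X^u=X[A(u)],\qquad A(u)=\{v\in V\mid f(v)\preceq u\},\qquad u\in\R^n .
\]
We always assume that each $f_j$ is injective.

Replacing the values of each $f_j$ by their ranks $1,\dots,m$ gives a filtration indexed by $\N^n$. Its $q$th homology is a graded module $M_q$ over $S=\F[x_1,\dots,x_n]$, with Betti tables $\xi^q_i(g)=\dim\Tor_i^S(M_q,\F)^g$. The number $\xi_i^q(g)$ is the dimension of the $i$th homology of the Koszul complex whose $i$th term is $\bigoplus_{\alpha\subseteq[n],\,|\alpha|=i}M_q^{g-e_\alpha}$; see \cite{MS} and \cite[Sect.~4]{GL}. It vanishes unless $g\in[m]^n$. We identify such a grade $g$ with the point of $\R^n$ whose $j$th coordinate is the $g_j$th smallest value of $f_j$, and we set
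\[
\|\xi^q\|=\sum_{i,u}\xi^q_i(u),\qquad \|\xi\|=\sum_q\|\xi^q\|,\qquad \supp\xi=\bigcup_{q,i}\supp\xi_i^q\subseteq\R^n .
\]

\subsection{Random multifiltrations}

For $\p\in[0,1]^V$, we use $\Prob_\p$ and $\E_\p$ for the random set $A\subseteq V$ that contains each $v$ independently with probability $p_v$. The elements of $V$ are also called \emph{sites}. Those in $A$ are \emph{open} and the others are \emph{closed}. We put
\[
s_v=p_v(1-p_v),\qquad s^T=\prod_{v\in T}s_v \quad\text{for } T\subseteq V.
\]
For every real function $\varphi$ of $A$, Russo's formula reads $\frac{\partial}{\partial p_v}\E_\p\varphi=\E_\p[\varphi(A+v)-\varphi(A-v)]$.

Suppose that the $nm$ values $f_j(v)$ are independent, with distribution functions $G_{v,j}$. Then $A(u)$ has law $\Prob_{\p(u)}$, where $p_v(u)=\prod_jG_{v,j}(u_j)$.

\begin{defn}
\label{def:noisy}
Let $\lambda\ge1$. A random function $f$ is \emph{$\lambda$-noisy} if the values $f_j(v)$ are independent and each $G=G_{v,j}$ is a $C^1$ function $\R\to(0,1)$, with median in $[-\lambda,\lambda]$, such that
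\[
G(1-G)\le G'\le\lambda\, G(1-G).
\]
\end{defn}

For example, any signal $V\to[-\lambda,\lambda]^n$ plus standard logistic noise is $\lambda$-noisy. Since the Betti tables depend only on the ranks of the values, this also covers independent values with a common continuous distribution. Gaussian noise is treated in Corollary \ref{coro:gauss}.

\subsection{Percolation on the triangular lattice}
\label{subsec:perc}

This subsection is used only in Section \ref{sec:lattice}. Let each site of the triangular lattice be open with probability $p$. Let $\Ann(z;r,R)$ be the set of sites at graph distance between $r$ and $R$ from $z$, bounds included. We say that this annulus has \emph{four arms} if it is crossed by four disjoint paths that are, in cyclic order, open, closed, open and closed. This happens whenever two different open components cross it. Let $\pi_p(r,R)$ be the probability of four arms.

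There is a \emph{characteristic length} $\ell(p)\ge1$, with $\ell(1/2)=\infty$, for which the following hold for every $\varepsilon>0$. They are due to Kesten \cite{Kes} and to Smirnov and Werner \cite{SW}, building on the Russo--Seymour--Welsh theory; see \cite{Nol} for a complete account.
\begin{itemize}
\item[(P1)] $\ell(p)=|p-\frac12|^{-4/3+o(1)}$ as $p\to\frac12$, and $\ell$ is bounded outside every neighborhood of $\frac12$.
\item[(P2)] If $1\le r\le R\le\ell(p)$, then $\pi_p(r,R)\le C(r/R)^{5/4-\varepsilon}$. If also $\frac14\le p\le\frac34$, then $\pi_p(r,R)\ge c(r/R)^{5/4+\varepsilon}$.
\item[(P3)] If $\frac14\le p\le\frac34$ and $1\le r\le\ell(p)$, then with probability at least $c$ the annulus $\Ann(z;r,2r)$ contains a circuit of closed sites around $z$.
\item[(P4)] If $p<\frac12$, the probability that an open path crosses $\Ann(z;r,2r)$ is at most $Ce^{-cr/\ell(p)}$. The same holds for closed paths if $p>\frac12$.
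\end{itemize}
Set $a=\frac54-\varepsilon$. For all $p$ and all $1\le r\le R/2$, we have
\begin{equation}
\label{eq:arms}
\pi_p(r,R)\le C\,(r/R)^{a}\,e^{-cR/\ell(p)} .
\end{equation}
For $R\le4\ell(p)$ this follows from (P2). Otherwise, apply (P2) between the radii $r$ and $\ell(p)$ if $r\le \ell(p)$, apply (P4) to the outer half of the annulus, and absorb $(R/\ell(p))^a$ into the exponential.

\section{The Koszul complex of a set of vertices}
\label{sec:koszul}

In Section \ref{subsec:local} we express each entry of the Betti tables through the effect on homology of at most $n$ vertices. In Section \ref{subsec:clusters} we reduce this effect, for complexes in $\R^3$, to connectivity in two hypergraphs.

\subsection{Localization of the Betti tables}
\label{subsec:local}

Let $F$ be a functor from the poset of subsets of $V$ to finite-dimensional vector spaces. An example is $H_q\colon A\mapsto H_q(X[A])$. For $T,A\subseteq V$, let $\K_*(F;T,A)$ be the complex with
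\[
\K_i(F;T,A)=\bigoplus_{B\subseteq T,\ |B|=i}F\big((A\cup T)\setminus B\big)
\]
and the Koszul differential. It depends on $A$ only through $A\setminus T$. We write $\kappa_i(F;T,A)$ for the dimension of its $i$th homology, and $\kappa=\sum_i\kappa_i$. The construction is exact in $F$. Its top homology consists of the elements of $F(A\setminus T)$ that vanish in $F((A\setminus T)+v)$ for every $v\in T$.

For $v\notin T$, the complex $\K_*(F;T+v,A)$ is the mapping cone of
\begin{equation}
\label{eq:cone}
\K_*(F;T,A-v)\longrightarrow\K_*(F;T,A+v),
\end{equation}
as in \cite[Sect.~4.2]{GL}. This has two consequences.

\begin{lem}
\label{lem:cone}
Let $v\notin T$.
\begin{itemize}
\item[(i)] $\kappa(F;T+v,A)\le\kappa(F;T,A-v)+\kappa(F;T,A+v)$.
\item[(ii)] If the maps $F(B)\to F(B+v)$ occurring in \eqref{eq:cone} have kernels and cokernels of dimension at most $d$, then $\kappa(F;T+v,A)\le2^{|T|+1}d$. In particular, $\kappa(F;T+v,A)=0$ if they are isomorphisms.
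\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from the long exact sequence of the cone. Part (ii) holds because the total homology of a cone has dimension at most that of the kernel plus that of the cokernel of the chain map.
\end{proof}

We call $u\in\R^n$ a \emph{corner} if there are $v_1,\dots,v_n\in A(u)$ with $u_j=f_j(v_j)$ for all $j$. These vertices are determined by $u$, but need not be distinct, and we set $T_u=\{v_1,\dots,v_n\}$. The corners are the least upper bounds of the nonempty sets of entrance grades of vertices.

\begin{prop}
\label{prop:local}
If $u$ is a corner, then $\xi_i^q(u)=\kappa_i(H_q;T_u,A(u))$. Otherwise $\xi_i^q(u)=0$.
\end{prop}
\begin{proof}
Write $u_j=f_j(v_j)$. The summand indexed by $\alpha$ in the Koszul complex at $u$ is $H_q(A(u)\setminus\{v_j\mid j\in\alpha\})$. If some $v_j\notin A(u)$, the maps in direction $j$ are identities and the complex is acyclic. Suppose now that $u$ is a corner and that $v_j=v_l$ with $j\ne l$. The summands with $l\notin\alpha$ form a subcomplex. In the quotient, the maps in direction $j$ are identities, so the quotient is acyclic. Removing repeated indices in this way leaves $\K_*(H_q;T_u,A(u))$.
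\end{proof}

Adding a vertex adds at most $\Delta$ cells, so Lemma \ref{lem:cone}(ii) bounds all entries of the Betti tables by a constant. Hence
\begin{equation}
\label{eq:trivial}
|\supp\xi|\le\|\xi\|\le C\,|\supp\xi|\le Cm^n .
\end{equation}
For lower bounds we will use the following criterion.

\begin{lem}
\label{lem:socle}
Let $u\in\R^n$ and $t>0$. If a nonzero class of $H_q(X^u)$ vanishes in $H_q(X^{u+te_j})$ for every $j\in[n]$, then $\supp\xi_n^q$ meets $u+(0,t]^n$.
\end{lem}
\begin{proof}
Let $g_j$ and $h_j$ be the numbers of values of $f_j$ that are at most $u_j$ and at most $u_j+t$, respectively. Every grade $g'\succeq g$ in $\N^n$ at which the class is nonzero satisfies $g'_j<h_j$ for all $j$. At a maximal such $g'$, the class is annihilated by all the variables, so $\xi^q_n(g'+\one)\neq0$. Since $g_j<g'_j+1\le h_j$, this grade lies in $u+(0,t]^n$.
\end{proof}

We now compute expectations of sums over corners. Suppose that the values $f_j(v)$ are independent and have densities. Let $\varphi(T,A)\ge0$ depend only on $T$ and $A\setminus T$, and let $Q\subseteq\R^n$ be a Borel set. Summing over $(v_1,\dots,v_n)$ and conditioning on $u_j=f_j(v_j)$ gives
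\begin{equation}
\label{eq:rice}
\E\sum_{\text{corners }u\in Q}\varphi(T_u,A(u))
=\sum_{(v_1,\dots,v_n)\in V^n}\int_Q\ \prod_{v\in T}\Big(\prod_{j:\,v_j=v}G'_{v,j}(u_j)\prod_{j:\,v_j\ne v}G_{v,j}(u_j)\Big)\,\E_{\p(u)}\varphi(T,A)\,du,
\end{equation}
where $T=\{v_1,\dots,v_n\}$. If $f$ is $\lambda$-noisy, then $G'_{v,j}\le\lambda G_{v,j}(1-p_v)$, because $G_{v,j}\ge p_v$. So \eqref{eq:rice} is at most
\begin{equation}
\label{eq:rice-noisy}
C\lambda^n\int_Q\ \sum_{1\le|T|\le n}s^T\,\E_{\p(u)}\varphi(T,A)\,du .
\end{equation}
If all values are uniform on $[0,1]$, then all $p_v$ equal $p=u_1\cdots u_n$, and the product in \eqref{eq:rice} is $p^{|T|-1}$. The image of the Lebesgue measure under $u\mapsto p$ has density $(\log\frac1p)^{n-1}/(n-1)!$.

\subsection{Reduction to connectivity in hypergraphs}
\label{subsec:clusters}

By a \emph{hypergraph} we mean a finite set $N$ of \emph{nodes}, together with a subset $N_v\subseteq N$ of size at most $\Delta$ for every site $v\in V$. Given $A\subseteq V$, consider the equivalence relation on $N$ generated by identifying the nodes of $N_v$ for each $v\in A$. Its classes are the \emph{clusters} of $A$, and nodes in the same cluster are \emph{connected}. A site $v$ \emph{touches} a cluster $\Gamma$ if $N_v\cap\Gamma\ne\emptyset$. We set $\vol\Gamma=\sum_v|N_v\cap\Gamma|$, so the volumes add up to at most $\Delta m$.

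Let $P(A)$ be the vector space with basis the clusters of $A$. Then $P$ is a functor, and $\kappa(P;T,A)\le C$ for $1\le|T|\le n$ by Lemma \ref{lem:cone}(ii).

\begin{lem}
\label{lem:two}
Let $T,A\subseteq V$, and consider the clusters of $A\setminus T$.
\begin{itemize}
\item[(i)] Let $T=T_1\sqcup T_2$ with both parts nonempty. If $\kappa(P;T,A)\ne0$, then at least two clusters are touched both by a site of $T_1$ and by a site of $T_2$.
\item[(ii)] If $|T|=k\ge1$, then $\kappa_k(P;T,A)$ is at most the number of pairs of distinct clusters that are both touched by every site of $T$.
\item[(iii)] If $|T|=2$, then $\kappa=\kappa_2$ for $T$. If moreover $v\notin T$, then $\kappa=\kappa_2+\kappa_3$ for $T+v$, and
\[
\kappa_2(P;T+v,A)-\kappa_3(P;T+v,A)=\kappa(P;T,A+v)-\kappa(P;T,A-v).
\]
\end{itemize}
\end{lem}
\begin{proof}
Put $P_0=P(A\setminus T)$. Let $U_v\subseteq P_0$ consist of the linear combinations, with coefficient sum zero, of the clusters touched by $v$. For $B\subseteq T$ we have $P((A\setminus T)\cup B)=P_0/U_B$, where $U_B=\sum_{v\in B}U_v$.

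If at most one cluster is touched by both parts, then $U_{T_1}\cap U_{T_2}=0$, so $U_B=U_{B\cap T_1}\oplus U_{B\cap T_2}$. As functors of $B$, these two summands and $P_0$ are each constant in some direction. Their Koszul complexes are acyclic by Lemma \ref{lem:cone}(ii), and (i) follows by exactness.

The top homology is $\bigcap_{v\in T}U_v$. If $j$ clusters are touched by all sites of $T$, it has dimension $\max(j-1,0)\le\binom j2$. This is (ii).

For $T=\{w,w'\}$, the sequence $P_0\to P_0/U_w\oplus P_0/U_{w'}\to P_0/(U_w+U_{w'})\to0$ is exact. This gives the first claim of (iii). The others follow from the long exact sequence of the cone \eqref{eq:cone}.
\end{proof}

We call $T\subseteq V$ \emph{scattered} if it is not contained in the vertex set of a cell. In that case $|T|\ge2$. There are at most $Cm$ corners $u$ for which $T_u$ is not scattered, and they contribute at most $Cm$ to $\|\xi\|$.

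The \emph{primal hypergraph} of $X$ has the vertices and edges of $X$ as nodes, and $N_v$ consists of those containing $v$. If $X$ is a geometric complex in $\R^3$, the \emph{dual hypergraph} has as nodes the components of the complement of the $2$-skeleton, and $N_v$ consists of those whose closure contains $v$. The $2$-skeleton traces a graph with fewer than $\Delta$ edges on a small sphere around $v$, so $|N_v|\le\Delta$. We write $P$ and $P^*$ for the two functors, and $Z_q(A)$ for the space of $q$-cycles of $X[A]$.

\begin{prop}
\label{prop:reduction}
If $T$ is scattered, then $\kappa(H_0;T,A)=\kappa(P;T,A)$ and
\begin{equation}
\label{eq:reduction}
\sum_q\kappa(H_q;T,A)\le2\kappa(P;T,A)+2\sum_{q\ge2}\kappa(Z_q;T,A).
\end{equation}
If moreover $X$ is embedded in $\R^3$, the last sum equals $\kappa(P^*;T,V\setminus A)$.
\end{prop}
\begin{proof}
Consider a direct sum of functors, each depending only on the vertices of one cell. Its Koszul complex on $T$ is acyclic, by Lemma \ref{lem:cone}(ii). This applies to the chain functors $C_q$. It also applies to the cokernel of the natural injection $H_0\to P$, which has as basis the nodes with no vertex in $A$. Hence $\kappa(H_0)=\kappa(P)$.

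Writing $B_q$ for the boundaries, we have exact sequences
\[
0\to Z_{q+1}\to C_{q+1}\to B_q\to0,\qquad 0\to B_q\to Z_q\to H_q\to0 .
\]
They give $\kappa(H_q)\le\kappa(Z_q)+\kappa(Z_{q+1})$. Since $Z_0=C_0$, they also give $\kappa(Z_1)=\kappa(H_0)$. This proves \eqref{eq:reduction}.

Let $X\subseteq\R^3$. Then $Z_q=0$ for $q\ge3$. By Alexander duality, the $2$-cycles of $X$ correspond to the functions on the dual nodes modulo constants. The coefficient of an oriented $2$-cell is the jump of the function across it. The cycle lies in $X[A]$ if and only if there is no jump across any $2$-cell containing a vertex $v\notin A$. By going around a small sphere centered at $v$, we see that this holds if and only if the function is constant on $N_v$ for all $v\notin A$. Thus $Z_2(A)$ is the linear dual of $P^*(V\setminus A)$ modulo a constant functor. Dualizing only reverses the degrees of the Koszul complex, so $\kappa(Z_2;T,A)=\kappa(P^*;T,V\setminus A)$.
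\end{proof}

\section{Pivotal sites in arbitrary hypergraphs}
\label{sec:pivotal}

In this section, we fix a hypergraph and $\p\in[0,1]^V$. A site $v$ is \emph{pivotal} for two nodes $x,y$ if they are connected in $A+v$ but not in $A-v$. This does not depend on the state of $v$. We weight a pivotal site by the probability of the state opposite to its own:
\[
W_{xy}(A)=\sum_{v\text{ pivotal},\ v\notin A}p_v\ +\sum_{v\text{ pivotal},\ v\in A}(1-p_v).
\]
All pivotal sites are closed if $x,y$ are disconnected, and all are open if $x,y$ are connected. We treat the first case with the method of \cite{AKN,GGR}, and then deduce the second from the first. Let $\Gamma_x$ be the cluster of $x$, and let $K\ge1$.

\begin{lem}
\label{lem:closed}
With probability at least $1-8m^{1-2K}$, either $x$ and $y$ are connected or
\[
W_{xy}\le2\sqrt{K\min\{m,\vol\Gamma_x,\vol\Gamma_y\}\log m}.
\]
\end{lem}
\begin{proof}
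Let $E_x$ be the set of sites touching $\Gamma_x$, so that $|E_x|\le\min\{m,\vol\Gamma_x\}$. For $E\subseteq V$ put $D(E)=\sum_{v\in E}(1_{v\in A}-p_v)$.

Explore from $x$: as long as possible, reveal the first unrevealed site touching the cluster of $x$ formed by the revealed open sites. This reveals exactly $E_x$. The partial sums of $1_{v\in A}-p_v$ along the exploration form a martingale whose increments lie in intervals of length one. By the Azuma--Hoeffding inequality, its value at step $k$ exceeds $\sqrt{Kk\log m}$ in absolute value with probability at most $2m^{-2K}$. Summing over $k\le m$, we obtain
\[
|D(E_x)|\le\sqrt{K|E_x|\log m}
\]
outside an event of probability $2m^{1-2K}$.

Now explore first from $y$ and then from $x$. The second phase reveals exactly $E_x\setminus E_y$. The same argument, conditionally on the first phase, gives the same bound for $|D(E_x\setminus E_y)|$.

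If $x$ and $y$ are disconnected, then $E_x\cap E_y$ is the set of pivotal sites. They are all closed, so
\[
W_{xy}=D(E_x\setminus E_y)-D(E_x)\le2\sqrt{K|E_x|\log m}.
\]
Exchanging $x$ and $y$ completes the proof.
\end{proof}

\begin{lem}
\label{lem:open}
With probability at least $1-66m^{3-2K}$, either $x$ and $y$ are disconnected or
\[
W_{xy}\le128\,K^{3/2}\sqrt m\,(\log m)^{3/2}.
\]
\end{lem}
\begin{proof}
Put $w=2\sqrt{Km\log m}$, $\delta=1/(8w)$ and $b=64Kw\log m$, so that $b$ is the claimed bound. Let $p_v(t)$ solve $\dot p_v=p_v(1-p_v)$ with $p_v(0)=p_v$. Using independent uniform variables $\omega_v$, set $A_t=\{v\mid\omega_v\le p_v(t)\}$. This is a Markov process in which a closed site $v$ opens at rate $p_v(t)$. Let $\mathcal E$ be the event that $x,y$ are connected in $A_0$ and that the pivotal sites $z$ of $A_\delta$ satisfy $\sum_z(1-p_z)>b/2$. We bound $\Prob(\mathcal E)$ in two ways.

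For $x,y$ to be connected in $A_0$, every pivotal site of $A_\delta$ must lie in $A_0$. Given $A_\delta$, its elements $z$ lie in $A_0$ independently, with probability
\[
p_z/p_z(\delta)=1-(1-p_z)(1-e^{-\delta})\le e^{-(1-p_z)\delta/2}.
\]
Hence $\Prob(\mathcal E)\le e^{-b\delta/4}=m^{-2K}$.

For a site $z$, let $\Lambda_z(t)\le m$ be the rate at which $x$ and $y$ become connected in $A_t-z$. It is zero if they are already connected there. Otherwise it equals $W_{xy}(A_t-z)$, computed for $\p(t)$ with its $z$th coordinate replaced by zero. By Lemma \ref{lem:closed}, $\Prob(\Lambda_z(t)>w)\le8m^{1-2K}$. So the random variable
\[
Y=m\sum_z\int_0^\delta\Prob\big(\Lambda_z(t)>w\mid A_0\big)\,dt
\]
exceeds $1/8$ with probability at most $64m^{3-2K}$.

Suppose that $x,y$ are connected in $A_0$, that $W_{xy}(A_0)>b$, and that $Y\le1/8$. A pivotal site $z$ of $A_0$ is no longer pivotal in $A_\delta$ with conditional probability
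\[
\E\Big[\int_0^\delta\Lambda_z(t)\,dt\ \Big|\ A_0\Big]\le\delta w+Y\le\tfrac14 .
\]
By Markov's inequality, more than half of the weight $W_{xy}(A_0)$ survives with conditional probability at least $1/2$, and then $\mathcal E$ holds. Therefore the event in the statement fails with probability at most $2\Prob(\mathcal E)+64m^{3-2K}$.
\end{proof}

Only the at most $\Delta m$ nodes lying in some $N_v$ can have pivotal sites. Taking $K=n+6$ and a union bound, we obtain the following.

\begin{coro}
\label{coro:typical}
Outside an event of probability at most $Cm^{-n-6}$, all pairs of nodes satisfy $W_{xy}\le C\sqrt m\,(\log m)^{3/2}$, and all disconnected pairs satisfy $W_{xy}^2\le C\min\{\vol\Gamma_x,\vol\Gamma_y\}\log m$.
\end{coro}

\section{Noise and size of Betti tables via mapping cones}
\label{sec:noise}

In this section, we prove the general upper bound. We assume $n\ge3$. In view of \eqref{eq:rice-noisy} and Proposition \ref{prop:reduction}, the quantities to be estimated are, for a hypergraph with functor $P$,
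\[
\Phi_k(\p)=\sum_{|T|=k}s^T\,\E_\p\,\kappa(P;T,A).
\]
We drop $P$ from the notation. Section \ref{subsec:step} compares $\Phi_{k+1}$ with $\Phi_k$, Section \ref{subsec:three} bounds $\Phi_2$ and $\Phi_3$ on average, and Section \ref{subsec:result} combines the two.

\subsection{Adding one vertex}
\label{subsec:step}

\begin{lem}
\label{lem:step}
For $2\le k<n$ and every $\p$, we have $\Phi_{k+1}(\p)\le C\sqrt m\,(\log m)^{3/2}\,\Phi_k(\p)+C$.
\end{lem}
\begin{proof}
Fix $T$ with $|T|=k$ and put $N_T=\bigcup_{w\in T}N_w$. The states of the sites of $T$ play no role, so we take expectations for the vector obtained from $\p$ by setting its coordinates in $T$ to zero. For $v\notin T$, let $I_v$ indicate that $v$ is pivotal for some pair of nodes in $N_T$. By Lemma \ref{lem:two}(i), applied to the parts $\{v\}$ and $T$, and by Lemma \ref{lem:cone}(i),
\[
\kappa(T+v,A)\le I_v\,\big(\kappa(T,A-v)+\kappa(T,A+v)\big).
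\]
Since $I_v$ does not depend on the state of $v$, it follows that
\[
s_v\,\E\,\kappa(T+v,A)\le\E\big[I_v\,\kappa(T,A)\,\big(p_v1_{v\notin A}+(1-p_v)1_{v\in A}\big)\big].
\]
We sum over $v$ and apply Corollary \ref{coro:typical}, using $W_{xy}\le m$ on the exceptional event:
\[
\sum_{v\notin T}s_v\,\E\,\kappa(T+v,A)\le\E\Big[\kappa(T,A)\sum_{x,y\in N_T}W_{xy}\Big]\le C\sqrt m\,(\log m)^{3/2}\,\E\,\kappa(T,A)+Cm^{-n-5}.
\]
Now multiply by $s^T$ and sum over the at most $m^k$ sets $T$.
\end{proof}

\subsection{Sets of two and three vertices}
\label{subsec:three}

Two clusters with many common sites merge quickly when the probabilities increase, and a node can lie in the smaller of two merging clusters only logarithmically many times. This is the idea behind the next estimate.

\begin{lem}
\label{lem:line}
Let $t\mapsto\p(t)\in(0,1)^V$, $t\in\R$, be a $C^1$ curve with $s_v\le\dot p_v\le\mu s_v$ for all $v$. Then
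\[
\int_\R\big(\Phi_2+\Phi_3\big)(\p(t))\,dt\le C\mu\,m(\log m)^2 .
\]
\end{lem}
\begin{proof}
We first treat the top homology. For $k=2,3$, let $\Theta_k=\sum_{|T|=k}s^T\,\E\,\kappa_k(T,A)$. For distinct clusters $\Gamma,\Gamma'$ of $A$, let $W(\Gamma,\Gamma')$ be the sum of $p_v$ over the sites touching both. It equals $W_{xy}$ for $x\in\Gamma$ and $y\in\Gamma'$. The factor $\prod_{v\in T}(1-p_v)$ of $s^T$ is the probability that all sites of $T$ are closed. Thus Lemma \ref{lem:two}(ii) gives
\[
\Theta_k\le\E\sum_{\{\Gamma,\Gamma'\}}W(\Gamma,\Gamma')^k .
\]

Let $\Psi(A)=\sum_\Gamma\vol\Gamma\cdot\log_2\vol\Gamma$, with $0\log_20=0$, so that $0\le\Psi\le Cm\log m$. Opening a site does not decrease $\Psi$. If the site touches distinct clusters $\Gamma$ and $\Gamma'$, it increases $\Psi$ by at least $\min\{\vol\Gamma,\vol\Gamma'\}$, because the smaller cluster becomes part of one at least twice as large. A site touches at most $\Delta^2$ pairs of clusters. Outside the exceptional event of Corollary \ref{coro:typical} we therefore have
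\[
\sum_{\{\Gamma,\Gamma'\}}W(\Gamma,\Gamma')^k\le C\log m\sum_{\{\Gamma,\Gamma'\}}W(\Gamma,\Gamma')\min\{\vol\Gamma,\vol\Gamma'\}\le C\log m\sum_{v\notin A}p_v\big(\Psi(A+v)-\Psi(A)\big).
\]
The last sum has expectation $\sum_vs_v\,\E[\Psi(A+v)-\Psi(A-v)]$, which is at most $\frac{d}{dt}\E\Psi$ by Russo's formula.

On the exceptional event we use $\sum W(\Gamma,\Gamma')^k\le\Delta^2m^2\sum_{v\notin A}p_v$. The probability that this event occurs and $v\notin A$ is at most $Cm^{-3}\sqrt{1-p_v}$, by the Cauchy--Schwarz inequality. Altogether,
\[
\Theta_k\le C\log m\cdot\frac{d}{dt}\E\Psi+\frac Cm\sum_v\sqrt{s_v}.
\]
Since $\int_\R\sqrt{s_v}\,dt\le\int_0^1dp/\sqrt{p(1-p)}=\pi$, we conclude that
\begin{equation}
\label{eq:theta}
\int_\R\Theta_k\,dt\le Cm(\log m)^2\qquad(k=2,3).
\end{equation}

By Lemma \ref{lem:two}(iii), we have $\Phi_2=\Theta_2$ and $\Phi_3-\Theta_3=\sum_{|T|=3}s^T\,\E\,\kappa_2(T,A)$. The same lemma and Russo's formula give, for $|T|=2$,
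\[
\frac d{dt}\E\,\kappa(T,A)=\sum_{v\notin T}\dot p_v\,\E\big[\kappa_2(T+v,A)-\kappa_3(T+v,A)\big].
\]
As $|\dot s_v|\le\mu s_v$, it follows that
\[
\frac d{dt}\Phi_2\ge-2\mu\Phi_2+3(\Phi_3-\Theta_3)-3\mu\Theta_3 .
\]
The inequality $\dot p_v\ge s_v$ forces $s_v\to0$, and hence $\Phi_2\to0$, as $t\to\pm\infty$. Integrating gives $3\int\Phi_3\le2\mu\int\Theta_2+3(1+\mu)\int\Theta_3$, and \eqref{eq:theta} completes the proof.
\end{proof}

\subsection{Results on the size of all Betti tables}
\label{subsec:result}

\begin{thm}
\label{thm:main}
Let $n\ge3$. Let $X$ be a simplicial or cubical complex with $m\ge3$ vertices, each lying in at most $\Delta$ cells, and let $f\colon V\to\R^n$ be $\lambda$-noisy. Then
\[
\E\|\xi^0\|\le C\,(\lambda\log m)^{3n}\,m^{(n-1)/2},
\]
where $C$ depends only on $n$ and $\Delta$. If $X$ is a geometric complex in $\R^3$, the same bound holds for $\E\|\xi\|$.
\end{thm}
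\begin{proof}
Let $R=\lambda+(n+1)\log m$ and $Q=[-R,R]^n$. By Definition \ref{def:noisy}, the function $\log(G/(1-G))$ has slope at least one and vanishes somewhere in $[-\lambda,\lambda]$. So each value of $f$ lies outside $[-R,R]$ with probability at most $2m^{-n-1}$. By \eqref{eq:trivial}, the corners outside $Q$ contribute at most $C$ to $\E\|\xi\|$. The corners $u$ with $T_u$ not scattered contribute at most $Cm$. By Propositions \ref{prop:local} and \ref{prop:reduction} and by \eqref{eq:rice-noisy}, the remaining ones contribute at most
\begin{equation}
\label{eq:main}
C\lambda^n\sum_{k=2}^n\int_Q\big(\Phi_k(\p(u))+\Phi^*_k(1-\p(u))\big)\,du .
\end{equation}
Here $\Phi_k$ refers to the primal hypergraph and $\Phi^*_k$ to the dual one. For $\xi^0$ the second term is absent.

Along any line $t\mapsto u+t\one$ we have $\dot p_v=p_v\sum_jG'_{v,j}/G_{v,j}$. Moreover,
\[
1-p_v\le\sum_j(1-G_{v,j})\le n(1-p_v).
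\]
Hence $s_v\le\dot p_v\le n\lambda s_v$, and the curve $t\mapsto1-\p(u-t\one)$ satisfies the same inequalities. The cube $Q$ is covered by the lines of direction $\one$ through $[-2R,2R]^{n-1}\times\{0\}$. By Lemma \ref{lem:line}, the integrals in \eqref{eq:main} with $k=2,3$ are at most $CR^{n-1}\lambda m(\log m)^2$. By Lemma \ref{lem:step}, all the integrals are then at most
\[
C\big(\sqrt m\,(\log m)^{3/2}\big)^{n-3}\big(R^{n-1}\lambda m(\log m)^2+R^n\big).
\]
The claim follows from $R\le C\lambda\log m$.
\end{proof}

\begin{coro}
\label{coro:gauss}
Let $n$ and $X$ be as in Theorem \ref{thm:main}. Let $f$ be obtained from an arbitrary function $V\to[0,1]^n$ by adding independent centered Gaussian noise of standard deviation $\sigma\in(0,1]$ to each value. Then the conclusions of Theorem \ref{thm:main} hold with the bound $C\sigma^{-3n}(\log m)^{6n}m^{(n-1)/2}$.
\end{coro}
\begin{proof}
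Let $G$ be the standard normal distribution function and let $\psi=\log(G/(1-G))$. Then $c\le\psi'(t)\le C(1+|t|)$. Put $\tau=\sqrt{2(n+1)\log m}$ and replace $\psi$ by its tangent lines at $\pm\tau$ outside $[-\tau,\tau]$. The modified noise can be coupled with the original one so that all values agree with probability at least $1-2nm^{-n}$. By \eqref{eq:trivial}, the expected size changes by at most $C$. After multiplication by $c/\sigma$, the modified function is $\lambda$-noisy with $\lambda\le C(\sigma^{-1}+\tau)$.
\end{proof}

\section{Critical exponents and support of Betti tables for the triangular lattice}
\label{sec:lattice}

In this section, $X$ is the triangulated torus obtained as the quotient of the triangular lattice by $L$ times its translation group. We assume that $L$ is large, and we have $m=L^2$. The values $f_j(v)$ are independent and uniform on $[0,1]$, so $A(u)$ is site percolation with parameter $p=u_1\cdots u_n$. Balls of radius at most $L/4$ in $X$ are isomorphic to balls in the plane, so Section \ref{subsec:perc} applies to them. We fix a small $\varepsilon>0$ and keep the notation $a=\frac54-\varepsilon$.

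First, we estimate the number of sets of vertices that can produce a syzygy. For the primal hypergraph, let
\[
S_k(p)=\sum_{|T|=k}\Prob_p\big(\kappa(P;T,A)\ne0\big).
\]

\begin{lem}
\label{lem:upper}
For $2\le k\le n$ and all $p$, with $d$ running over the powers of two in $[1,L]$,
\[
S_k(p)\le Cm\sum_dd^{\,(2-a)(k-1)-a}\,e^{-cd/\ell(p)} .
\]
\end{lem}
\begin{proof}
Fix $T$ and a minimum spanning tree on $T$ for the graph distance. Let $d_1\le\dots\le d_{k-1}\le L$ be the lengths of its edges, and set $d_0=1$. For $1\le j\le k-1$, the first $j-1$ edges divide $T$ into $k-j+1\ge2$ groups. These have diameter at most $kd_{j-1}$ and, by minimality of the tree, mutual distances at least $d_j$.

Put $r_j=2kd_{j-1}$ and $R_j=\lfloor d_j/4\rfloor$, and call $j$ \emph{active} if $2r_j\le R_j$. For each active $j$ and each of its groups, choose a site $z$ in the group and consider $\Ann(z;r_j,R_j)$. This annulus separates the group from the rest of $T$. The annuli of one index are disjoint. Those of index $j$ lie at distance more than $d_{j-1}/4$ and at most $d_j/4$ from $T$. So all the annuli are pairwise disjoint and avoid $T$.

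Suppose that $\kappa(P;T,A)\ne0$. A primal cluster touched by two non-adjacent sites comes from a component of $X[A\setminus T]$ adjacent to both. By Lemma \ref{lem:two}(i), each annulus is thus crossed by two different components, and has four arms. These events are independent.

If $j$ is not active, then $d_j\le Cd_{j-1}$. In particular, either the largest active $j$ has $R_j\ge cd_{k-1}$, or there is no active index and $d_{k-1}\le C$. In both cases \eqref{eq:arms} gives
\[
\Prob_p\big(\kappa(P;T,A)\ne0\big)\le Ce^{-cd_{k-1}/\ell(p)}\prod_{j=1}^{k-1}\Big(\frac{d_{j-1}}{d_j}\Big)^{a(k-j+1)}=Ce^{-cd_{k-1}/\ell(p)}\,d_{k-1}^{-a}\prod_{j=1}^{k-1}d_j^{-a}.
\]
Now sum over the sets $T$ with $d\le d_{k-1}<2d$. There are boundedly many abstract trees and $m$ positions for a root. Each edge contributes a factor at most $C\sum_{r<2d}r^{1-a}\le Cd^{2-a}$.
\end{proof}

Next, we find two components with many common neighbors near the critical parameter.

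\begin{lem}
\label{lem:lower}
Uniformly for $|p-\frac12|\le L^{-3/4-\varepsilon}$, with probability tending to one as $L\to\infty$, there are two different components of $X[A]$ with at least $L^{3/4-5\varepsilon}$ common neighbors.
\end{lem}
\begin{proof}
By (P1), $\ell(p)\ge L$ for large $L$. Let $r=\lceil L^{1-3\varepsilon}\rceil$, and write $B(\rho)$ for the ball of radius $\rho$ around a fixed site $o$. Let $Y$ count the closed sites in $B(r)$ adjacent to two different components, each of which reaches distance $3r$ from $o$ and is contained in $B(8r-1)$.

By (P3), with probability at least $c$ there is a circuit of closed sites around $o$ in $\Ann(o;4r,8r)$. Condition on the outermost such circuit $\gamma$. The sites inside $\gamma$ are still independent, and we extend their states to the plane by fresh independent ones. By (P2), a given $v\in B(r)$ is closed and $\Ann(v;1,10r)$ has four arms with probability at least $cr^{-5/4-\varepsilon}$. Stop the arms just before they first meet $\gamma$. In the original configuration, the two open arms are separated by $v$, the two closed arms and $\gamma$. So $v$ is counted by $Y$, and $\E Y\ge cr^{3/4-\varepsilon}$.

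Suppose that two sites $v,w$ at distance $d\ge1$ are counted by $Y$. Then the disjoint annuli $\Ann(v;1,d/3)$, $\Ann(w;1,d/3)$ and $\Ann(v;2d,r)$ have four arms, whenever they are nonempty. By (P2), this has probability at most $Cd^{-a}r^{-a}$. A single site is counted with probability at most $Cr^{-a}$. Hence $\E Y^2\le Cr^{4-2a}=Cr^{3/2+2\varepsilon}$. By the Paley--Zygmund inequality, $Y\ge cr^{3/4-\varepsilon}$ with probability at least $cr^{-4\varepsilon}$.

By (P3) and the van den Berg--Kesten inequality \cite{Gri}, the probability of $j$ disjoint open crossings of $\Ann(o;r+1,3r)$ is at most $(1-c)^j$. So at most $(\log r)^2$ components are involved in the definition of $Y$, except with probability $o(r^{-4\varepsilon})$. Therefore, with probability at least $cr^{-4\varepsilon}$, two different components contained in $B(8r-1)$ have at least $r^{3/4-2\varepsilon}\ge L^{3/4-5\varepsilon}$ common neighbors. This event depends only on the sites of $B(8r)$. The torus contains $cL^{6\varepsilon}$ disjoint translates of this ball, and the claim follows by independence.
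\end{proof}

We can now determine the size and the position of the support.

\begin{thm}
\label{thm:lattice}
For independent uniform values on the triangulated torus with $m$ vertices, the following hold.
\begin{itemize}
\item[(i)] If $n\le3$, then $cm\le\E|\supp\xi|\le\E\|\xi\|\le Cm$.
\item[(ii)] If $n\ge4$, then $\E\|\xi\|=m^{3(n-1)/8+o(1)}$. Moreover, for every $\eta>0$, with probability tending to one,
\[
m^{3(n-1)/8-\eta}\le|\supp\xi_n^0|\le\|\xi\|\le m^{3(n-1)/8+\eta}.
\]
\item[(iii)] If $n\ge4$ and $\eta>0$, then the proportion of the grades $u\in\supp\xi$ that satisfy
\[
\big|u_1\cdots u_n-\tfrac12\big|\le m^{-3/8+\eta}
\]
tends to one in probability.
\end{itemize}
\end{thm}
\begin{proof}
We start with the upper bounds. A proper subcomplex of the torus has no nonzero cycles of dimension at least two. So the last sum in \eqref{eq:reduction} is nonzero at no more than one corner. For $k\ge2$, the weight $p^{k-1}(\log\frac1p)^{n-1}$ is bounded on $(0,1]$. By Propositions \ref{prop:local} and \ref{prop:reduction} and by \eqref{eq:rice}, the expected contribution to $\|\xi\|$ of the grades with $u_1\cdots u_n$ in a Borel set $J\subseteq[0,1]$ is thus at most
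\begin{equation}
\label{eq:J}
Cm+C\sum_{k=2}^n\int_JS_k(p)\,dp .
\end{equation}
By (P1), $\int_0^1e^{-cd/\ell(p)}dp\le Cd^{-3/4+\varepsilon}$. Lemma \ref{lem:upper} then gives
\begin{equation}
\label{eq:dyadic}
\int_0^1S_k(p)\,dp\le Cm\sum_dd^{\,\beta_k+(k+1)\varepsilon},\qquad\text{where }\ \beta_k=\tfrac34(k-1)-2 .
\end{equation}
For $k\le3$ we have $\beta_k\le-\frac12$ and the sum is bounded, which proves the upper bound in (i). For $n\ge4$ we have $\beta_n\ge\frac14$, and we obtain $\E\|\xi\|\le CL^{3(n-1)/4+(n+1)\varepsilon}$. Together with Markov's inequality, this proves the upper bounds in (ii).

For the lower bound in (i), note that with probability $1/7$ the value $f_1(v)$ is smaller than at all six neighbors of $v$. Then $v$ is isolated in $X^{f(v)}$, so $\xi_0^0(f(v))\ne0$.

We turn to the lower bounds in (ii). Put $t=L^{-3/4+6\varepsilon}$ and
\[
U=\big\{u\in[0,(2/3)^{1/n}]^n\ \big|\ |u_1\cdots u_n-\tfrac12|\le L^{-3/4-\varepsilon}\big\}.
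\]
The set $U$ has Lebesgue measure at least $cL^{-3/4-\varepsilon}$. Fix $u\in U$. By Lemma \ref{lem:lower}, with probability tending to one, $X^u$ has two components with at least $L^{3/4-5\varepsilon}$ common neighbors. Given $A(u)$, each closed site belongs to $A(u+te_j)$ independently, with probability $tp/(u_j(1-p))\ge t/2$. Since $tL^{3/4-5\varepsilon}\to\infty$, with probability tending to one the two components are joined in $X^{u+te_j}$ for every $j$. By Lemma \ref{lem:socle}, applied to their difference, $\supp\xi_n^0$ then meets $u+(0,t]^n$.

The convergence is uniform on $U$. By Fubini's theorem and Markov's inequality, with probability tending to one, the cubes $u'-[0,t]^n$ with $u'\in\supp\xi_n^0$ cover at least half of $U$. In that case
\[
|\supp\xi_n^0|\ge cL^{-3/4-\varepsilon}\,t^{-n}=cL^{3(n-1)/4-(6n+1)\varepsilon}.
\]
As $\varepsilon$ is arbitrarily small, this completes the proof of (ii).

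For (iii) we may assume $\eta<\frac38$. Let $J$ be the set where $|p-\frac12|>L^{-3/4+2\eta}$. By (P1), $\ell(p)\le CL^{1-2\eta}$ on $J$. So the terms with $d>L^{1-\eta}$ in Lemma \ref{lem:upper} contribute $o(1)$ to \eqref{eq:J}. Bounding the other terms as in \eqref{eq:dyadic}, we see that \eqref{eq:J} is at most
\[
CL^{2+(1-\eta)\beta_n+(n+1)\varepsilon}\le CL^{3(n-1)/4-\eta/8}
\]
for small $\varepsilon$. The claim follows from Markov's inequality and the lower bound in (ii).
\end{proof}

\begin{rmk}
\label{rmk:gap}
In this model, the set of candidate grades given by \cite{GL} has expected size of order $m^n$, even after a Morse reduction. Indeed, a local minimum of $f_1$ enters before all its edges, so it is critical for every discrete gradient vector field consistent with the filtration. Take $v_1,\dots,v_n$ at mutual distances at least three. With probability $(7n)^{-n}$ they are all such minima and, for every $j$, the vertex $v_j$ has the largest value of $f_j$ among them. Different tuples with this property have different least upper bounds.
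\end{rmk}

\section{Necessity of the noise and of the embedding}
\label{sec:examples}

We close with two examples concerning the assumptions of Theorem \ref{thm:main}. The first shows that the nearly linear bound for three parameters is an effect of the noise, even for graphs.

\begin{prop}
\label{prop:det}
There are arbitrarily large graphs of maximum degree three, with functions $f\colon V\to\R^3$, such that $|\supp\xi_3^0|\ge m^{1.26}$.
\end{prop}
\begin{proof}
For a word $x=x_0\cdots x_{r-1}\in[3]^r$ and $i\in[3]$, let $\alpha_i(x)=\sum_{j:\,x_j=i}2^j$. Let $\mathcal G_r$ be the multigraph on $[3]^r\cup\{*\}$ with the following edges of each color $i\in[3]$.
\begin{itemize}
\item Every word $x$ is joined to $*$ by an edge of weight $\alpha_i(x)$.
\item Two words $x,x'$ that differ only at a position $j$, where neither has the letter $i$, are joined by an edge of weight $\alpha_i(x)+2^j$.
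\end{itemize}
There are $(r+3)3^r$ edges. For $b\in\{0,\dots,2^r\}^3$, let $\mathcal G_r(b)$ keep the edges of color $i$ with weight at least $b_i$, for each $i$. We call $b_1+b_2+b_3-2^{r+1}$ its \emph{level}.

We claim that $\mathcal G_r(b)$ is connected at level $0$. At level $1$ it has exactly two components, and the one not containing $*$, which we call the \emph{second} component, contains every word with $\alpha_i(x)=b_i-1$ for some $i$.

This is clear for $r=0$. For $r>0$, write $x=x_0y$. The words with $x_0=l$, together with $*$, span a copy of $\mathcal G_{r-1}(b')$, where $b'_l=\lfloor b_l/2\rfloor$ and $b'_i=\lceil b_i/2\rceil$ for $i\ne l$. The remaining edges of color $i$ join the two copies $l\neq i$, and are present when $2\alpha_i(y)+1\ge b_i$. If this inequality is strict, both ends are adjacent to $*$. Equality occurs for some $y$ exactly when $b_i$ is odd. Then $\alpha_i(y)=b'_i-1$ in both copies, so each end lies in the second component of its copy if that copy has level $1$. Up to symmetry, there are four cases.
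\begin{itemize}
\item The level is $0$ and all $b_i$ are even. All copies have level $0$.
\item The level is $0$ and exactly $b_1,b_2$ are odd. Only copy $3$ has level $1$, and its second component is joined to copy $2$.
\item The level is $1$ and only $b_1$ is odd. Copy $1$ has level $0$. Copies $2$ and $3$ have level $1$, and their second components are joined.
\item The level is $1$ and all $b_i$ are odd. All copies have level $1$, and their second components are joined.
\end{itemize}
In the last two cases, let $\alpha_i(x)=b_i-1$. Then $x_0=i$ if and only if $b_i$ is even. Hence the copy containing $x$ has level $1$, and $\alpha_i(y)=b_i'-1$ in it. This proves the claim.

Now replace each vertex of $\mathcal G_r$ by a path with one vertex for each incident edge. Replace each edge by a new vertex adjacent to the two corresponding path vertices. Then $m=3(r+3)3^r$. For a vertex replacing an edge of color $i$, let $f_i$ be minus the weight of that edge. Set all other values to $-2^r$, and perturb the values by less than $\frac12$ to make each $f_j$ injective.

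At $u=-b+\frac12\one$, the components of $X^u$ correspond to those of $\mathcal G_r(b)$. By the claim and Lemma \ref{lem:socle}, $\supp\xi_3^0$ meets $u+(0,1]^3$ for each of the $\binom{2^r+1}2$ vectors $b$ of level $1$. These cubes are disjoint, and $\log_34>1.26$.
\end{proof}

The second example shows that, in positive homology degrees, the embedding in $\R^3$ cannot be omitted.

\begin{prop}
\label{prop:code}
For every $n\ge3$, there are arbitrarily large simplicial $2$-complexes of bounded degree, with $(2\log m)$-noisy functions, such that $\E|\supp\xi_n^1|\ge cm^{n-1}$.
\end{prop}
\begin{proof}
We use the expander codes of \cite{SS}. There is a $\delta>0$ such that, for infinitely many $k$, there is a $0/1$ matrix with $k$ columns and at most $k/2$ rows with the following properties. Each row and column has a bounded positive number of ones, and for every nonempty set of fewer than $\delta k$ columns, some row has exactly one nonzero entry in these columns. Over any field, its kernel $\mathcal C\subseteq\F^k$ has dimension at least $k/2$, and each nonzero vector of $\mathcal C$ has at least $\delta k$ nonzero entries.

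Take disjoint oriented circles $\gamma_1,\dots,\gamma_k$. For each row, attach an oriented sphere with holes whose boundary is the sum of the circles in that row. Triangulate the resulting space $Y$ with bounded degree and $\Theta(k)$ vertices. Let $X$ be obtained by adding a cone with apex $v_i$ over each $\gamma_i$.

Suppose that $A$ contains all the vertices of $Y$. Then the span of the circles in $H_1(X[A])$ is the dual of
\[
\mathcal C_A=\{z\in\mathcal C\mid z_i=0\text{ whenever }v_i\in A\}.
\]
If $\mathcal C_A$ is a line, let $W\ge\delta k$ be the number of nonzero entries of its generator. Otherwise let $W=0$. In the first case, each of the $W$ corresponding apexes kills the span of the circles. Thus at least $\binom Wn$ sets $T$ of $n$ apexes have $\kappa_n(H_1;T,A)\ne0$.

Let each apex be open with probability $p$, and put $\theta(p)=\Prob(\mathcal C_A=0)$. Russo's formula gives $\E W=(1-p)\theta'(p)$. Since $W=0$ or $W\ge\delta k$, for large $k$ we get
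\[
\E\tbinom Wn\ge ck^{n-1}(1-p)\theta'(p).
\]
The equality $\mathcal C_A=0$ requires at least $k/2$ open apexes, and it holds if fewer than $\delta k$ are closed. So $\theta(\frac14)\to0$ and $\theta(1-\frac\delta2)\to1$ as $k\to\infty$.

Give the apexes independent values with the logistic distribution function $G(t)=1/(1+e^{-t})$. Give the vertices of $Y$ independent values with the same distribution shifted by $-2\log m$. If $p=\prod_jG(u_j)\ge\frac14$, then every $u_j\ge-\log3$, so all vertices of $Y$ lie in $A(u)$ with probability at least $1-3n/m$. Apply \eqref{eq:rice} to tuples of distinct apexes, using the $G(u_j)$ as variables. It yields
\[
\E|\supp\xi_n^1|\ge ck^{n-1}\int_{1/4}^{1-\delta/2}\theta'(p)\,dp\ge cm^{n-1}.\qedhere
\]
\end{proof}

For $n=3$, the exponent of $m$ in Theorem \ref{thm:main} is optimal. For $n\ge4$, Theorem \ref{thm:lattice} shows that the best exponent valid under the assumptions of Theorem \ref{thm:main} lies between $3(n-1)/8$ and $(n-1)/2$. We do not know its value.

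\end{document}
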